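\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\begin{document}
\title{On the Capacity-Achieving Input of Noncoherent Block-Fading Channels With One Receive Antenna}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The noncoherent Rayleigh block-fading channel with several transmit antennas is studied under an average power constraint, with or without a peak constraint. Its capacity is known to be achieved by an isotropic matrix times a random diagonal matrix, and it has been an open question whether the diagonal matrix is discrete. The usual proof of discreteness breaks down because the optimality condition involves several variables. For one receive antenna, it is proved that the diagonal matrix takes finitely many values. This holds for every coherence time, number of transmit antennas, transmit correlation and signal-to-noise ratio. The proof expresses all the amplitudes through the weakest active one and applies the identity theorem in that variable alone. For uncorrelated fading, it is further shown that all the active antennas, except possibly one, have equal power in each block. Finally, for $N$ receive antennas and coherence time $T$, the mean rank of every optimal input is shown to be at most $1+\sqrt{NT}$. Discreteness for $N\geq2$ remains open.
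\end{abstract}

\section{Introduction}
Smith \cite{Smith} proved that the amplitude-limited scalar Gaussian channel has an optimal input with finitely many mass points. He extended the optimality condition to the complex plane and applied the identity theorem. Shamai and Bar-David \cite{Shamai} treated the quadrature channel in the same way. Abou-Faycal, Trott and Shamai \cite{Abou} obtained a finite support, with no peak constraint, for the memoryless Rayleigh channel whose fading is unknown at both ends. For the multiple-antenna block-fading version of that channel, Marzetta and Hochwald \cite{MH} showed that the input can be taken as an isotropic matrix times an independent diagonal matrix. Jafar and Goldsmith \cite{JG} extended this form to correlated fading. The law of the diagonal matrix is understood asymptotically, for long blocks \cite{HM} and at high signal-to-noise ratio (SNR) \cite{ZT}, \cite{YDR}. Whether it is discrete at a given SNR, as it is in \cite{Abou}, is the subject of this paper.

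When the diagonal matrix has a single entry, the scalar method is available; see Palanki \cite{Palanki}. With two or more entries it is not, since a nonzero holomorphic function of several variables can vanish along a whole curve. Vector inputs were considered in \cite{Palanki} and \cite{Chan}. Sommerfeld, Bjelakovi\'c and Boche \cite{Sommerfeld} pointed out the difficulty with the identity theorem and proved that the optimal support is bounded. The recent finiteness theorem for the modes of Gaussian mixtures \cite{AR} concerns finite sums of Gaussian densities, and does not cover the integral that arises here. To our knowledge, discreteness at every SNR has not been established for any channel of this family with two or more transmit antennas and a coherence time above one.

For the vector Gaussian channel, Rassouli and Clerckx \cite{RC} avoided the same difficulty by passing to spherical coordinates and extending only the amplitude to the complex plane. We follow their idea. In the fading channel, symmetry leaves several amplitudes, so a second reduction is needed before a single variable remains. The results are as follows.
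\begin{itemize}
\item With one receive antenna, the diagonal matrix of an optimal input takes finitely many values. There is no restriction on the coherence time, the number of transmit antennas, their correlation or the power levels.
\item If, in addition, the fading is uncorrelated, the nonzero singular values of an optimal input are all equal, except that one of them may be smaller.
\item With any number $N$ of receive antennas, the rank $r$ of an optimal input satisfies $\E[r(r-1)]\leq NT$ at every SNR. For $N\ll T$, this is much stronger on average than the bound $r\leq T$ behind the antenna limit of \cite{MH}.
\end{itemize}
The step that leads to equal powers resembles the treatment of the outage problem by Abbe, Huang and Telatar \cite{AHT}. They also differentiate with respect to the weights in a sum of exponential variables and thereby limit the number of distinct weights.

Section \ref{s2} gives the model and the optimality condition. Section \ref{s3} states the main theorem, Section \ref{s4} deals with several receive antennas, and Section \ref{s5} concludes. The longer proofs are in the appendices.

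\section{System Model and Preliminaries}\label{s2}
In each block of length $T$, the channel with $M$ transmit and $N$ receive antennas is
\begin{equation}\label{model}
Y=XH+Z,
\end{equation}
where $X\in\mathbb{C}^{T\times M}$ and $Y\in\mathbb{C}^{T\times N}$. The columns of $H$ are i.i.d.\ $CN(0,\Sigma)$ with $\Sigma\succ0$, and the entries of $Z$ are i.i.d.\ $CN(0,1)$. The matrices $X,H,Z$ are independent, $H$ and $Z$ are redrawn in every block, and neither end knows $H$. We assume $N\leq T$, which is automatic for $N=1$. The capacity in nats per block is
\begin{equation}\label{cap}
C=\sup_{\|X\|^2\leq u_p,\ \E\|X\|^2\leq u_a}I(X;Y),
\end{equation}
where $\|\cdot\|$ is the Frobenius norm, $0<u_a<\infty$ and $0<u_p\leq\infty$. An on-off input shows that $C>0$.

Given $X$, the columns of $Y$ are i.i.d.\ $CN(0,S(X))$ with $S(X)=I+X\Sigma X^*$. Let $K=\min(M,T)$. The vector $s(X)$ of the $K$ largest eigenvalues of $S(X)$, in nonincreasing order, is called the \emph{profile} of $X$. The other eigenvalues equal $1$. The rank $r$ of $X$ is the number of entries of $s(X)$ that exceed $1$.

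Let $c_1\leq\dots\leq c_K$ be the reciprocals of the $K$ largest eigenvalues of $\Sigma$, and let the columns of $V\in\mathbb{C}^{M\times K}$ be corresponding orthonormal eigenvectors. For a $K\times K$ matrix $S\succeq I$, put
\begin{equation}\label{XS}
X_S=\begin{bmatrix}(S-I)^{1/2}\\0\end{bmatrix}\diag(c)^{1/2}V^*.
\end{equation}
Then $S(X_S)=S\oplus I_{T-K}$ and $\|X_S\|^2=\sum_jc_j(S_{jj}-1)$. For $S=\diag(s)$, with $s$ not necessarily ordered, we write $X_s$. Its power is
\begin{equation*}
P(s)=\sum_{j=1}^Kc_j(s_j-1).
\end{equation*}
For positive semidefinite matrices, the trace of a product is at least the sum of the products of their eigenvalues taken in opposite orders \cite{Ruhe}. Applied to $\Sigma^{-1}$ and $\Sigma^{1/2}X^*X\Sigma^{1/2}$, this gives
\begin{equation}\label{trace}
\|X\|^2\geq P(s(X)).
\end{equation}

The next statement is standard (compare \cite{Abou}, \cite{Sommerfeld}). A proof is included in Appendix \ref{aA}.

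\textbf{Proposition 1.} The supremum in (\ref{cap}) is attained. All optimal inputs induce the same output density $p$, and $p(UY)=p(Y)$ for every unitary $U$. There is a $\lambda\geq0$ such that $d(X)=D(P_{Y|X}\|p)$ satisfies
\begin{equation}\label{kkt}
d(X)\leq C+\lambda(\|X\|^2-u_a)\quad\text{whenever }\|X\|^2\leq u_p,
\end{equation}
with equality almost surely under every optimal input.

We now write the output in spherical form. Let $W=Y^*Y$, so that $Y=QW^{1/2}$ for a matrix $Q$ with orthonormal columns. By the invariance of $p$, we may average over $Q$:
\begin{equation*}
p(Y)=\E\left[\frac{\exp(-\tr(Q^*S^{-1}QW))}{\pi^{TN}(\det S)^N}\right].
\end{equation*}
Here $S=S(X)$ for an optimal input, and $Q$ is uniform and independent of $S$. Hence
\begin{equation}\label{lap}
p(Y)=e^{-g(W)}=\int e^{-\tr(BW)}\,\nu(dB)
\end{equation}
for a finite measure $\nu$ on the $N\times N$ matrices with $0\prec B\preceq I$. Let $\nu_W$ be the probability measure proportional to $e^{-\tr(BW)}\nu(dB)$. The first derivative of $g$ at $W$ in a direction $\Delta$ is the mean of $\tr(B\Delta)$ under $\nu_W$, and the second derivative is minus its variance. Both are bounded in $W$, which justifies the differentiations under expectations below. If $G$ is a $T\times N$ matrix with i.i.d.\ $CN(0,1)$ entries, then, with $S=S(X)$,
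\begin{equation}\label{dX}
d(X)=\E g(G^*SG)-N\ln\det S-TN\ln\pi e.
\end{equation}
This depends on $X$ only through $s(X)$. By (\ref{trace}), equality in (\ref{kkt}) at $X$ therefore implies equality at $X_{s(X)}$.

For $N=1$, $W$ is the received energy and $B$ is a scalar in $(0,1]$. The measure $\nu$ is not a point mass. Otherwise $S$ would be a fixed multiple of $I$ and $C$ would vanish. Thus
\begin{equation}\label{gprop}
0<g'\leq1,\qquad w:=-g''>0,
\end{equation}
and $g'(x)$ decreases to $\beta=\min\operatorname{supp}\nu\geq0$ as $x\to\infty$. Let $\xi_1,\dots,\xi_T$ be i.i.d.\ exponential variables of mean one. For $s\in(0,\infty)^K$, define
\begin{align}
A_s&=\sum_{j\leq K}s_j\xi_j+\sum_{j>K}\xi_j,\nonumber\\
F(s)&=\E g(A_s)-\sum_{j\leq K}\ln s_j.\label{F}
\end{align}
Then $d(X_s)=F(s)-T\ln\pi e$. Let $\mathcal{Z}$ be the set of maximizers of $F-\lambda P$ over
\begin{equation*}
\mathcal{S}=\{s\in[1,\infty)^K:P(s)\leq u_p\}
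\end{equation*}
whose entries are nonincreasing. By Proposition 1, the profile of every optimal input lies in $\mathcal{Z}$ almost surely.

\section{Main Results}\label{s3}
\textbf{Theorem.} Let $N=1$, and let $T$, $M$, $\Sigma$, $u_a$ and $u_p$ be arbitrary. There is a finite set that almost surely contains the profile of every capacity-achieving input. Consequently, the capacity is achieved by
\begin{equation}\label{form}
X=\Phi DV^*,
\end{equation}
where $\Phi$ is uniform on the $T\times K$ matrices with orthonormal columns, and $D$ is an independent nonnegative diagonal matrix that takes finitely many values. Moreover, each profile $s$ in the finite set, of rank $r$, satisfies
\begin{equation}\label{equal}
s_i=s_j\quad\text{whenever }i,j<r\text{ and }c_i=c_j.
\end{equation}
\begin{proof}
Given an optimal $X$, replace it by $UX_{s(X)}$, with $U$ an independent Haar unitary matrix. This leaves $p$ and $h(Y|X)$ unchanged, and by (\ref{trace}) it does not increase the power. The new input has the form (\ref{form}) with $D_{jj}^2=c_j(s_j-1)$. It is therefore enough to prove the statements about the profiles.

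The argument has three parts. First, all the partial derivatives of $F$ are values of one unimodal function of a scalar variable. Second, this makes $F$ strictly concave, at an optimal profile, in the directions needed to solve for the stronger amplitudes in terms of the weakest one. Third, the identity theorem in the weakest amplitude shows that an accumulation point of solutions can always be moved further down, although no solution has that amplitude below the noise level. The details are in Appendices \ref{aB} and \ref{aC}.
\end{proof}

\textbf{Remark 1.} For uncorrelated fading, the singular values of every optimal input almost surely take one of finitely many values of the form
\begin{equation*}
(a,\dots,a,b,0,\dots,0),\qquad 0\leq b\leq a.
\end{equation*}
\begin{proof}
All the $c_j$ are equal and the squared singular values are $c_1(s_j-1)$, so (\ref{equal}) applies to all $i,j<r$.
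\end{proof}
The cases $b=0$ and $b=a$ are unitary space-time modulation \cite{HM}. The theorem does not decide whether a value $0<b<a$ is ever needed.

\textbf{Remark 2.} The theorem also holds for any number of fully correlated receive antennas, that is, for $H=hv^*$ with $h\sim CN(0,\Sigma)$ and a fixed unit vector $v$.
\begin{proof}
The matrix $Y(I-vv^*)$ is noise independent of $(X,Yv)$, and $Yv=Xh+Zv$ is the channel (\ref{model}) with $N=1$.
\end{proof}

\section{The Case of Several Receive Antennas}\label{s4}
For $N\geq2$, $g$ is a function of a matrix, and the reduction to one variable in Appendix \ref{aB} is not available. We do not prove finiteness in this case. The representation (\ref{lap}) still limits the number of dimensions that an optimal input can use.

\textbf{Proposition 2.} For every $N\leq T$, the rank $r$ of a capacity-achieving input satisfies
\begin{equation}\label{rank}
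\E[r(r-1)]\leq NT.
\end{equation}
In particular, $\E r\leq1+\sqrt{NT}$.

For $N>T$ the bound is trivial, since $r\leq T$.
\begin{proof}
Let $s$ be a profile of rank $r$ for which (\ref{kkt}) is an equality at $X_s$. Take distinct $i,j\leq r$ and a unimodular $\zeta$, and put $\Delta=\zeta e_ie_j^{T}+\bar\zeta e_je_i^{T}$. For small real $\epsilon$, the matrix $S_\epsilon=\diag(s)+\epsilon\Delta$ satisfies $S_\epsilon\succeq I$, and $X_{S_\epsilon}$ has power $P(s)$. Thus $d(X_{S_\epsilon})$ has a local maximum at $\epsilon=0$.

Let $Y=S(X_s)^{1/2}G$ and $W=Y^*Y$. Given $G$, draw $B$ from $\nu_W$. Let $\bar B$ be the mean of $\nu_W$ and $\tilde B=B-\bar B$. If $G_i$ denotes the $i$th row of $G$, the second derivative of (\ref{dX}) in $\epsilon$ gives
\begin{equation*}
4\,\E\big[(\operatorname{Re}\,\zeta G_j\tilde BG_i^*)^2\big]\geq\frac{2N}{s_is_j}.
\end{equation*}
Adding the cases $\zeta=1$ and $\zeta=\sqrt{-1}$ yields $\E|(Y\tilde BY^*)_{ji}|^2\geq N$. Summing over the pairs $(i,j)$, we get
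\begin{equation}\label{low}
\E\tr(\tilde BW\tilde BW)=\E\|Y\tilde BY^*\|^2\geq Nr(r-1).
\end{equation}

Now average (\ref{low}) over the optimal input. The left side becomes an expectation under the joint law $e^{-\tr(BY^*Y)}\nu(dB)\,dY$. Under this law, $YB^{1/2}$ has i.i.d.\ $CN(0,1)$ entries. Hence
\begin{equation*}
\E\tr(BW)=TN,\qquad\E\tr(BWBW)=TN(T+N).
\end{equation*}
By the Cauchy--Schwarz and Jensen inequalities,
\begin{equation*}
\E\tr(\bar BW\bar BW)\geq\frac1N\E\big[(\tr\bar BW)^2\big]\geq T^2N.
\end{equation*}
The difference of these two second moments is $\E\tr(\tilde BW\tilde BW)$, which is therefore at most $TN^2$. This proves (\ref{rank}). The bound on $\E r$ follows from Jensen's inequality.
\end{proof}

\section{Conclusion}\label{s5}
For the noncoherent Rayleigh block-fading channel with one receive antenna, the capacity is achieved by finitely many isotropic constellations, whatever the coherence time, the transmit array and the SNR. In uncorrelated fading, each of them gives equal power to all its active antennas but at most one. For any number of receive antennas, the mean rank of an optimal input is at most $1+\sqrt{NT}$. Two questions are left open: finiteness when $M$, $N$ and $T$ all exceed one, and an explicit bound on the number of profiles.

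\appendices
\section{Proof of Proposition 1}\label{aA}
We have
\begin{equation*}
I(X;Y)=h(Y)-N\,\E\ln\det(\pi eS(X)).
\end{equation*}
The feasible input laws form a weakly compact convex set, on which $\E\|X\|^2$ and $\E\|Y\|^2$ are bounded. By uniform integrability, $\E\ln\det S(X)$ and $\E\|Y\|$ are weakly continuous on this set. If $q$ is the density proportional to $e^{-\|Y\|}$, then
\begin{equation*}
h(Y)=\E\|Y\|-D(P_Y\|q)+\text{const}.
\end{equation*}
Relative entropy is weakly lower semicontinuous. So $I(X;Y)$ is upper semicontinuous and attains its maximum.

The entropy $h(Y)$ is strictly concave in the output density, and the other term of $I(X;Y)$ is linear in the input law. Hence the optimal output density $p$ is unique. If $X$ is optimal, so is $UX$, which gives the invariance of $p$.

As a function of $u_a$, the capacity is finite, nondecreasing and concave. Let $\lambda\geq0$ be a supergradient at $u_a$. Every input $X'$ of finite average power that obeys the peak constraint satisfies
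\begin{equation}\label{super}
I(X';Y')\leq C+\lambda(\E\|X'\|^2-u_a).
\end{equation}
For an optimal $X$, this forces $\lambda(\E\|X\|^2-u_a)=0$.

Fix a matrix $X_0$ with $\|X_0\|^2\leq u_p$. Let $X'$ equal $X_0$ with probability $\epsilon$ and $X$ otherwise, and let $p_\epsilon$ be its output density. Since $\E D(P_{Y|X}\|p_\epsilon)\geq C$,
\begin{equation*}
I(X';Y')\geq(1-\epsilon)C+\epsilon D(P_{Y|X_0}\|p_\epsilon).
\end{equation*}
Together with (\ref{super}), this gives
\begin{equation*}
D(P_{Y|X_0}\|p_\epsilon)\leq C+\lambda(\|X_0\|^2-u_a).
\end{equation*}
Letting $\epsilon\to0$ proves (\ref{kkt}), by lower semicontinuity. Both sides of (\ref{kkt}) have mean $C$ under an optimal input, so they agree almost surely. \hfill$\square$

\section{Three Lemmas}\label{aB}
From here on, $N=1$. The first lemma is the boundedness of the support, due to \cite{Abou} and \cite{Sommerfeld}, in the form that we need.

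\textbf{Lemma 1.} We have $\beta>0$, and $s_1\leq1/\beta$ almost surely under every optimal input.
\begin{proof}
For a uniform unit vector $Q$, the variable $Q^*S^{-1}Q$ is at least $1/s_1$, and it comes arbitrarily close to $1/s_1$ with positive probability. Thus $\beta$ is the reciprocal of the essential supremum of $s_1$. Also, $\beta=\lim g'(x)$ depends only on $p$. It remains to show that $s_1$ is bounded, which is clear if $u_p<\infty$.

Let $u_p=\infty$ and suppose that $\beta=0$, so that $g(x)=o(x)$. The output has finite energy, so $\int_0^\infty x^Te^{-g(x)}dx<\infty$. Since $g$ increases, it follows that $g(x)\geq(T+1)\ln x-\text{const}$. Hence
\begin{equation*}
F(t,1,\dots,1)\geq T\ln t-\text{const},
\end{equation*}
and (\ref{kkt}) forces $\lambda>0$. On the other hand, Jensen's inequality gives $F(s)\leq g(\E A_s)=o(\|s\|)$ on $\mathcal{S}$. Therefore $F-\lambda P\to-\infty$ as $\|s\|\to\infty$, and $\mathcal{Z}$ is bounded. This contradicts $\beta=0$.
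\end{proof}

Let $\xi,\xi'$ be two further independent exponential variables of mean one. For $s\in(0,\infty)^K$ and $t>0$, define
\begin{align*}
\psi_s(t)&=\E g'(A_s+t\xi)-\frac1t,\\
\eta_s(t)&=t^2\,\E w(A_s+t\xi+t\xi').
\end{align*}

\textbf{Lemma 2.} The following statements hold.
\begin{enumerate}
\item The function $\eta_s$ is strictly increasing, and
\begin{equation}\label{uni}
t^2\psi_s'(t)=1-\eta_s(t).
\end{equation}
So $\psi_s$ is strictly increasing where $\eta_s\leq1$ and strictly decreasing where $\eta_s\geq1$.
\item For every $j\leq K$,
\begin{equation}\label{grad}
\partial_jF(s)=\psi_s(s_j),\qquad s_j^2\partial_j^2F(s)=1-2\eta_s(s_j).
\end{equation}
If $i\neq j$ and $s_i=s_j=t$, then
\begin{equation}\label{split}
\nabla^2F(s)(e_i-e_j)=\psi_s'(t)(e_i-e_j).
\end{equation}
\item For all $t>0$,
\begin{gather}
\frac{\eta_s(t)-1}{t}<\psi_s(t)\leq1-\frac1t,\label{b1}\\
\beta\leq\psi_s(t)+\frac1t\leq\E g'(A_s).\label{b2}
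\end{gather}
\end{enumerate}
\begin{proof}
The sums $\xi_j+\xi$ and $\xi_j+\xi+\xi'$ have densities $xe^{-x}$ and $x^2e^{-x}/2$. Hence, for bounded $f$,
\begin{align*}
\E[\xi_jf(\xi_j)]&=\E f(\xi_j+\xi),\\
\E[\xi_j^2f(\xi_j)]&=2\,\E f(\xi_j+\xi+\xi').
\end{align*}
Differentiating $\psi_s$ and $F$ and using these identities gives (\ref{uni}) and (\ref{grad}). It also gives $\partial_i\partial_jF=-\eta_s(t)/t^2$ when $i\neq j$ and $s_i=s_j=t$. This yields the $i$th and $j$th entries of (\ref{split}). The other entries vanish because $F$ is symmetric.

Next, an integration by parts shows that
\begin{align*}
\eta_s(t)&=\int_0^\infty\E w(A_s+x)\,xe^{-x/t}dx\\
&=\int_0^\infty\E g'(A_s+x)\Big(1-\frac xt\Big)e^{-x/t}dx.
\end{align*}
The first integral is strictly increasing in $t$, since $w>0$. The second is less than
\begin{equation*}
\int_0^\infty\E g'(A_s+x)e^{-x/t}dx=1+t\psi_s(t),
\end{equation*}
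since $g'>0$. This is the lower bound in (\ref{b1}). The remaining bounds hold because $g'$ decreases and lies in $[\beta,1]$.
\end{proof}

The next lemma allows all but one of the variables to be eliminated. Its proof writes exponential variables as mixtures of gamma variables with a common scale, a device that goes back to Robbins and Pitman \cite{RP}.

\textbf{Lemma 3.} Let $J\subseteq\{1,\dots,K\}$ be nonempty, let $\sigma=\min_{j\in J}s_j$, and suppose that $\eta_s(\sigma)\geq1$. Let $v\neq0$ be a real vector supported on $J$ and constant on $\{j\in J:s_j=\sigma\}$. Then $v^T\nabla^2F(s)v<0$.
\begin{proof}
All sums in this proof run over $J$. With $y_j=v_j/s_j$ and $z_j=s_j\xi_j$,
\begin{equation}\label{hess}
v^T\nabla^2F(s)v=\sum y_j^2-\E\Big[w(A_s)\Big(\sum y_jz_j\Big)^2\Big].
\end{equation}
Let $\alpha_j$, $j\in J$, be independent geometric variables on $\{1,2,\dots\}$ with success probabilities $\sigma/s_j$. We may realize $z_j$ as a sum of $\alpha_j$ independent exponential variables of mean $\sigma$. Put $n=\sum\alpha_j$ and $z=\sum z_j$.

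Given $\alpha$, the vector $(z_j/z)_{j\in J}$ has the Dirichlet law with parameter $\alpha$. It is conditionally independent of $z$ and of the $\xi_j$ with $j\notin J$, and hence of the pair $(z,A_s)$. Its second moments are
\begin{equation*}
\frac{\alpha_i\alpha_j+\delta_{ij}\alpha_i}{n(n+1)}.
\end{equation*}
With $\omega=w(A_s)z^2/(n(n+1))>0$, the expectation in (\ref{hess}) therefore equals
\begin{equation*}
\E\Big[\omega\Big(\sum\alpha_jy_j^2+\Big(\sum\alpha_jy_j\Big)^2\Big)\Big].
\end{equation*}
This identity holds for every vector $y$. If $s_j=\sigma$, then $\alpha_j=1$. Taking $y=e_j$ for such a $j$ and comparing with (\ref{grad}) shows that $\E\omega=\eta_s(\sigma)$. Thus
\begin{align*}
v^T\nabla^2F(s)v={}&(1-\eta_s(\sigma))\sum y_j^2-\E\Big[\omega\sum(\alpha_j-1)y_j^2\Big]\\
&-\E\Big[\omega\Big(\sum\alpha_jy_j\Big)^2\Big].
\end{align*}
All three terms are nonpositive. If the second vanishes, then $y_j=0$ whenever $s_j>\sigma$. If the third vanishes as well, the remaining $y_j$ sum to zero. They are equal by assumption, so $v=0$, which was excluded.
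\end{proof}

\section{Proof of the Theorem}\label{aC}
By Lemma 1, it suffices to show that the points of $\mathcal{Z}$ satisfy (\ref{equal}) and that only finitely many of them have $s_1\leq1/\beta$.

Writing the expectation in (\ref{F}) as an integral, we have
\begin{equation*}
\E g(A_s)=\int_{\mathbb{R}_+^T}g\Big(\sum_{j=1}^Tz_j\Big)\prod_{j\leq K}\frac{e^{-z_j/s_j}}{s_j}\prod_{j>K}e^{-z_j}\,dz.
\end{equation*}
Since $|g(x)|\leq|g(0)|+x$, the integral converges locally uniformly for complex $s$ with all $\operatorname{Re}s_j>0$. Hence $F$ is holomorphic on that set.

\emph{Step 1: Conditions at a maximizer.} Let $s\in\mathcal{Z}$ have rank $r\geq1$. Varying its first $r$ entries shows that there is a $\Lambda\geq\lambda$ with
\begin{equation}\label{c1}
\psi_s(s_j)=\Lambda c_j,\qquad1\leq j\leq r,
\end{equation}
and that at least one of the following holds:
\begin{equation}\label{c2}
\text{(I)}\ \ \Lambda=\lambda,\qquad\qquad\text{(II)}\ \ P(s)=u_p.
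\end{equation}
We claim that
\begin{equation}\label{c3}
\eta_s(s_j)\geq1,\qquad1\leq j<r.
\end{equation}
Suppose not. Then $\eta_s(s_{r-1})<1$, so $\psi_s$ is strictly increasing on $(0,s_{r-1}]$. We have $s_r\leq s_{r-1}$, while (\ref{c1}) gives $\psi_s(s_r)\geq\psi_s(s_{r-1})$. Hence $s_r=s_{r-1}$.

Now move $s$ in the direction $e_{r-1}-e_r$. This does not increase $P$, so short moves stay in $\mathcal{S}$. The first derivative of $F$ in this direction is zero by symmetry, and the second is positive by (\ref{split}). Thus $F-\lambda P$ increases, which contradicts $s\in\mathcal{Z}$. This proves (\ref{c3}).

The function $\psi_s$ is injective where $\eta_s\geq1$. So (\ref{c1}) and (\ref{c3}) imply (\ref{equal}).

\emph{Step 2: Ranks zero and one.} There is one profile of rank zero, and at most one of rank one with $P(s)=u_p$. Every other point of $\mathcal{Z}$ of rank one is given by a zero of
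\begin{equation*}
t\mapsto\partial_1F(t,1,\dots,1)-\lambda c_1.
\end{equation*}
This function is holomorphic for $\operatorname{Re}t>0$, and by (\ref{b1}) it is negative on $(0,1)$. By the identity theorem, it has finitely many zeros in $[1,1/\beta]$.

\emph{Step 3: The solution set.} Fix $r\geq2$ and one of the two alternatives in (\ref{c2}). Let $\mathcal{C}$ be the set of all pairs
\begin{equation*}
(s,\Lambda)\in(0,\infty)^K\times\mathbb{R},\qquad s_j=1\ \text{ for }j>r,
\end{equation*}
that satisfy (\ref{c1}), (\ref{c3}) and the chosen alternative. These points need not be ordered, feasible or optimal.

On $\mathcal{C}$, (\ref{c3}) and the lower bound in (\ref{b1}) give $\Lambda>0$. The upper bound in (\ref{b1}) then gives
\begin{equation}\label{floor}
s_j>1\ \ (j\leq r),\qquad0<\Lambda<1/c_1.
\end{equation}
By (\ref{grad}), the defining conditions are closed conditions on continuous functions. Together with (\ref{floor}), this shows that $\mathcal{C}$ is closed in $\mathbb{R}^{K+1}$.

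For each $b_0$, the set $\mathcal{C}\cap\{s_r\leq b_0\}$ is also bounded, and hence compact. Indeed, for $j<r$, (\ref{c1}) and (\ref{b2}) give
\begin{align*}
\frac1{b_0}-\frac1{s_j}&\leq\Big(\Lambda c_r+\frac1{s_r}\Big)-\Big(\Lambda c_j+\frac1{s_j}\Big)\\
&\leq\E g'(A_s)-\beta\leq\E g'(s_j\xi_j)-\beta.
\end{align*}
As $s_j\to\infty$, the right side tends to $0$ and the left side tends to $1/b_0$. So $s_j$ is bounded.

We will show that every point of $\mathcal{C}$ is isolated. Then $\mathcal{C}\cap\{s_r\leq1/\beta\}$ is finite. Since there are finitely many choices of $r$ and of the alternative, this will complete the proof.

\emph{Step 4: Reduction to one variable.} Write $a=(s_1,\dots,s_{r-1})$, $b=s_r$ and $\hat c=(c_1,\dots,c_{r-1})$. Let
\begin{equation*}
\mathcal{V}=\{v\in\mathbb{R}^{r-1}:v_i=v_j\text{ whenever }c_i=c_j\}.
\end{equation*}
On $\mathcal{C}$, we have $\Lambda>0$, and $\psi_s$ is injective where $\eta_s\geq1$. Hence, for $i,j<r$, $s_i=s_j$ if and only if $c_i=c_j$. In particular, $a\in\mathcal{V}$.

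Consider the system
\begin{equation}\label{sys}
\nabla_aF=\Lambda\hat c,\qquad\text{with the chosen alternative in (\ref{c2}),}
\end{equation}
for the unknowns $(a,\Lambda)\in\mathcal{V}\times\mathbb{R}$, with $b$ as a parameter. For $a\in\mathcal{V}$, the symmetry of $F$ shows that $\nabla_aF\in\mathcal{V}$ and that $\Gamma=\nabla_a^2F$ maps $\mathcal{V}$ into itself. So (\ref{sys}) has as many equations as unknowns.

At a point of $\mathcal{C}$, Lemma 3 with $J=\{1,\dots,r-1\}$ shows that $\Gamma$ is negative definite on $\mathcal{V}$. Under (I), this makes the Jacobian of (\ref{sys}) in $(a,\Lambda)$ invertible. Under (II), a null vector $(v,\ell)$ of the Jacobian satisfies $\Gamma v=\ell\hat c$ and $\hat c^Tv=0$. Then $v^T\Gamma v=0$, so $v=0$ and $\ell=0$. The Jacobian is again invertible.

Let the given point of $\mathcal{C}$ have $b=b_0$. By the analytic implicit function theorem, the solutions of (\ref{sys}) near this point form a single branch $(a(b),\Lambda(b))$. The branch is holomorphic in a complex disc about $b_0$ and real for real $b$. Let $s(b)$ be the corresponding vector $s$. The only equation of (\ref{c1}) not yet used is
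\begin{equation*}
\rho(b):=\partial_rF(s(b))-\Lambda(b)c_r=0,
\end{equation*}
and $\rho$ is a holomorphic function of the single variable $b$. All nearby points of $\mathcal{C}$ lie on the branch, at zeros of $\rho$. If the given point is not isolated, these zeros accumulate at $b_0$. The identity theorem then gives $\rho\equiv0$.

\emph{Step 5: The contradiction.} Suppose that $\mathcal{C}$ has points that are not isolated. They form a closed set. By Step 3, one of them, say $(s^0,\Lambda^0)$, has the smallest value $b_0$ of $s_r$. By Step 4, the branch through this point satisfies (\ref{c1}) and the chosen alternative for all real $b$ near $b_0$. We now check that it also satisfies (\ref{c3}) for $b$ slightly below $b_0$.

If $\eta_{s^0}(s_j^0)>1$ for all $j<r$, this follows by continuity. Otherwise, $\eta_{s^0}(s_j^0)=1$ for some $j<r$, and $s^0_j$ is the unique maximizer of $\psi_{s^0}$. Since
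\begin{equation*}
\psi_{s^0}(b_0)=\Lambda^0c_r\geq\Lambda^0c_j=\psi_{s^0}(s_j^0)
\end{equation*}
and $\Lambda^0>0$, we must have $s_j^0=b_0$ and $c_j=c_r$.

Let $L=\{i<r:c_i=c_r\}$. For $i\in L$ we have $s_i^0=b_0$, and $\psi_{s^0}'(b_0)=0$. For $i<r$ outside $L$, the preceding argument shows that $\eta_{s^0}(s_i^0)>1$, and this persists near $b_0$. It remains to treat $i\in L$. By (\ref{split}), the vector
\begin{equation*}
\tau=e_r-\frac1{|L|}\sum_{i\in L}e_i
\end{equation*}
satisfies $\nabla^2F(s^0)\tau=0$. It also satisfies $\sum_ic_i\tau_i=0$, and its first $r-1$ entries form a vector of $\mathcal{V}$. So $s'(b_0)=\tau$, $\Lambda'(b_0)=0$ solves the linearization of (\ref{sys}) under either alternative. That linear system has a unique solution, and hence
\begin{equation*}
s_i'(b_0)=-1/|L|,\qquad i\in L.
\end{equation*}
It follows that $s_i(b)>b$ for $b$ slightly below $b_0$. By (\ref{c1}), $\psi_{s(b)}$ takes the same value at $b$ and at $s_i(b)$. Its derivative therefore vanishes between these two points. By (\ref{uni}) and the strict monotonicity of $\eta_{s(b)}$, we get $\eta_{s(b)}(s_i(b))>1$. This verifies (\ref{c3}).

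Thus $\mathcal{C}$ contains an arc on which $s_r<b_0$. The points of this arc are not isolated, which contradicts the choice of $b_0$. Every point of $\mathcal{C}$ is therefore isolated, and the theorem is proved. \hfill$\square$

\end{document}
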